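\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Testing Spectral Expansion and Lossless Repair of Graphs\\ that Mix from Most Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2000, Goldreich and Ron proposed to test the expansion of a bounded degree graph by counting collisions among random walks. Their algorithm makes about $n^{1/2+\alpha}$ queries and accepts graphs whose normalized second eigenvalue is at most $\lambda$. They conjectured that it rejects graphs that are far from having second eigenvalue at most $\lambda^{\alpha/O(1)}$. The known analyses pass through conductance and lose a square in the spectral gap.

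In this work, we prove the conjectured guarantee for every constant degree bound $d\ge3$ and all constants $\lambda,\alpha$. With $O(n^{1/2+\alpha}\log n)$ queries, the collision tester rejects graphs that are far from having second eigenvalue at most $\lambda^\beta$, for any constant $\beta<\alpha/(1+\alpha)$. This holds for lazy and non-lazy walks, and for distances as small as $n^{-\Omega(1)}$.

We treat the vertices from which the walk mixes badly as noise, and bound the length of the excursions of the walk through them. This shows that all large eigenvalues are caused by a polynomially small fraction of the vertices. We then show that any such small defect can be repaired by changing a proportional number of edges, without raising the degree bound and with an arbitrarily small loss in the eigenvalue.
\end{abstract}

\section{Introduction}
Expander graphs are a basic tool in algorithms, coding theory and network design (see the survey~\cite{HLW06}). Most of their applications are stated in terms of the second eigenvalue, which controls how fast random walks converge and how evenly the edges are spread. Computing this eigenvalue requires reading the graph, and this may be too expensive for a large network.

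Goldreich and Ron~\cite{GR00} therefore asked the following question: \emph{Can we decide in sublinear time whether a bounded degree graph has second eigenvalue at most $\lambda$, or is far from every graph with second eigenvalue at most $\lambda'$?} Their algorithm picks a few start vertices, performs about $n^{1/2+\alpha}$ random walks from each of them, and rejects if too many walks end at the same place. They proved that it accepts in the first case, and conjectured that it rejects in the second case for
\begin{equation}\label{eq:conj}
\lambda'=\lambda^{\alpha/O(1)}.
\end{equation}
Later work~\cite{CS10,KS11,NS10} established that this approach does test expansion, when expansion is measured by conductance. In terms of eigenvalues, these analyses give at best $1-\lambda'=\Omega(\alpha^2(1-\lambda)^2)$. In contrast, (\ref{eq:conj}) predicts a spectral gap of order $\alpha(1-\lambda)$ when $\lambda$ is close to $1$, and a small $\lambda'$ when $\lambda$ is small. To our knowledge, neither prediction had been proved.

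The obstacle is a structural question: \emph{If the random walk mixes quickly from most start vertices, can we change a few edges, keeping the degree bound, so that the second eigenvalue matches this rate of mixing?} The tester never sees the remaining start vertices, and the graph around them can be arbitrary.

In this work, we answer both questions affirmatively. Part of our analysis resembles the way in which Peng~\cite{Pen20}, building on Kale, Peres and Seshadhri~\cite{KPS13}, handles random walks on graphs with a small unknown noisy part. We first give the definitions, and then state the results and explain the ideas.

\subsection{Basic Definitions}
\paragraph{Random walks and eigenvalues.} A \emph{$d$-bounded} graph is a simple undirected graph $G=(V,E)$ with maximum degree at most $d$. Throughout, $d\geq3$ is a constant and $n=|V|$. Let $A_G$ be the adjacency matrix of $G$ with $d-\deg(v)$ added to the diagonal entry of each vertex $v$. We fix $\theta\in\{0,\frac12\}$ and consider the walk with transition matrix
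\[P_G=\theta I+(1-\theta)A_G/d.\]
For $\theta=\frac12$ this is the usual lazy walk, which moves to each neighbor with probability $\frac1{2d}$. For $\theta=0$ it is the non-lazy walk. Let $J$ be the matrix with all entries $1/n$, and let
\[\lambda(G)=\norm{P_G-J},\]
where $\norm{\cdot}$ is the Euclidean norm for vectors and the operator norm for matrices. Thus $\lambda(G)$ is the second largest absolute value of an eigenvalue of $P_G$. For the lazy walk it is the second eigenvalue.

An algorithm may query the $i$-th neighbor of any vertex. We say that $G$ is \emph{$\eps$-far from being a $\rho$-expander} if no $d$-bounded graph $G'$ on $V$ with $\lambda(G')\le\rho$ can be obtained from $G$ by at most $\eps dn$ edge insertions and deletions.

\paragraph{Strong vertices and defect sets.} Let $\p_s^L$ be the distribution of the walk from $s$ after $L$ steps, and let $\uu$ be the uniform distribution on $V$. For $U\subseteq V$, let $\Pi_U$ be the projection onto the coordinates in $U$.

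\begin{definition}
A vertex $s$ is \emph{$(L,\sigma)$-strong} if $\norm{\p_s^L-\uu}^2\le\sigma^{2L}/n$. A set $S\subseteq V$ is a \emph{$\rho$-defect set} of $G$ if $\norm{\Pi_{V\setminus S}(P_G-J)\Pi_{V\setminus S}}\le\rho$.
\end{definition}
In words, $S$ is a $\rho$-defect set if the eigenvalue bound $\rho$ holds for all test vectors that vanish on $S$. The empty set is a $\rho$-defect set exactly when $\lambda(G)\le\rho$.

\subsection{Problem Formalizations and Main Results}
\paragraph{Testing spectral expansion.} Our first theorem establishes~(\ref{eq:conj}).

\begin{theorem}[Spectral Expansion Tester]\label{thm:tester}
Let $d\ge3$, $\lambda\in(0,1)$, $\alpha\in(0,\frac12)$ and $0<\beta<\frac{\alpha}{1+\alpha}$ be constants. There are constants $c>0$ and $n_0$, and an algorithm making $O(n^{1/2+\alpha}\log n)$ queries, such that for every $d$-bounded graph $G$ with $n\ge n_0$ vertices:
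\begin{enumerate}[itemsep=0pt]
\item if $\lambda(G)\le\lambda$, the algorithm accepts with probability at least $2/3$;
\item if $G$ is $\eps$-far from being a $\lambda^\beta$-expander for some $\eps\ge n^{-c}$, the algorithm rejects with probability at least $2/3$.
\end{enumerate}
\end{theorem}

The algorithm is the collision tester of~\cite{GR00}. If $\eps<n^{-c}$, one can read the whole graph with $\mathrm{poly}(1/\eps)$ queries. For $\lambda$ close to $1$, the certified gap $1-\lambda^\beta$ is about $\beta(1-\lambda)$, so the quadratic loss disappears. For the non-lazy walk and any $\beta<1/3$, a sublinear number of queries separates Ramanujan graphs from graphs that are far from having eigenvalue $O(d^{-\beta/2})$.

\paragraph{Lossless repair.} The second theorem says that a small defect set can be removed.

\begin{theorem}[Lossless Repair]\label{thm:repair}
For every $d\ge3$ and $\delta\in(0,1]$ there is a constant $K$ with the following property. If a $d$-bounded graph $G$ has a $\rho$-defect set $S$ with $K|S|\le n$, then there is a $d$-bounded graph $G'$ on the same vertex set that differs from $G$ in at most $K|S|$ edges and satisfies $\lambda(G')\le\rho+\delta$. If $G$ is $d$-regular, then so is $G'$.
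\end{theorem}

No assumption is made on $\rho$ or on the girth of $G$. The constant $K$ grows very quickly as $\delta\to0$, which is why $\lambda$ is a constant in Theorem~\ref{thm:tester}. In Appendix~\ref{app:uniform} we give a weaker guarantee that is uniform in all parameters, at the price of one extra edge per vertex.

\paragraph{Graphs that mix from most vertices.} The link between the tester and the repair is the following property of random walks.

\begin{theorem}[Localization of the Defect]\label{thm:local}
Let $\sigma,b,\rho\in(0,1)$ satisfy $\sigma+b(1-\sigma)<\rho$. There are $c>0$ and $L_0$, depending only on $\sigma,b,\rho$, such that the following holds for all $L\ge L_0$. If at least $(1-b)n$ vertices of $G$ are $(L,\sigma)$-strong, then $G$ has a $\rho$-defect set of size at most $e^{-cL}n$.
\end{theorem}

A constant fraction of the vertices may fail to be strong. Still, for $L=\Theta(\log n)$, only $n^{1-\Omega(1)}$ of them need to be repaired.

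\subsection{Our Techniques}
The analysis in~\cite{Pen20} splits the graph into a well-behaved part $Y$ and a noisy part $B$, and watches the walk only while it is in $Y$. This gives the induced Markov chain of~\cite{KPS13}, also known as the stochastic complement~\cite{Mey89}, whose transitions are the excursions of the walk through $B$. From all but a few start vertices these excursions take little time. A stopping rule~\cite{LW97} then transfers mixing from the induced chain to the original walk. Finally, the vertices that mix badly are repaired by giving them the edges of an explicit expander.

We use the same split, with $Y$ the set of strong vertices, but argue in the opposite direction. Mixing from $Y$ is now the hypothesis, and we deduce that the excursions are short. More precisely, the time until the walk reaches $Y$ has an exponential tail, with rate close to $\sigma$. The exceptional start vertices are those from which this tail is noticeably heavier. They form an exponentially small set $S$. Every eigenvector with a large eigenvalue almost vanishes on $Y$, so it is carried by long excursions, and hence it lives on $S$. This proves Theorem~\ref{thm:local}. A first moment bound on the excursions, as used in~\cite{KPS13,Pen20}, would not suffice, because the exponential rate is what determines the eigenvalue.

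The repair needs a different construction. Adding expander edges raises the degrees, and making room for them by deleting edges can create new large eigenvalues. We use the fact that unfolding a graph into a tree never increases its spectral radius. So we remove all edges near $S$ and attach a deep tree to every loose end. The graph may contain no such trees, so we make them first: we take many distant, isomorphic balls and rewire them into a lift of high girth. After each of the two operations, the neighborhood of the changes looks like an unfolding of a healthy part of the graph. A slowly varying cutoff function combines this local bound with the global bound on the untouched part.

The cutoff argument is the IMS localization formula from the theory of Schr\"odinger operators~\cite{CFKS87}. Attaching trees, or patching at far-apart places, while controlling eigenvalues appears in constructions of near-Ramanujan graphs~\cite{Alo21,AGS21,AW23}. There the host graph is chosen to have high girth or to be random, whereas ours is arbitrary.

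\subsection{Relation to Testing Conductance}
Czumaj and Sohler~\cite{CS10} distinguish graphs of conductance $\phi$ from graphs that are far from conductance $\Omega(\phi^2/\log n)$. Kale and Seshadhri~\cite{KS11} and Nachmias and Shapira~\cite{NS10} improve this to $\Omega(\alpha\phi^2)$ with about $n^{1/2+\alpha}$ queries. These proofs find a large sparse cut in every graph that is far from expanding. Started from a spectral gap $1-\lambda$, they show that an accepted graph is close to having conductance $\Omega(\alpha(1-\lambda))$. Cheeger's inequality then squares this quantity, and it never gives an eigenvalue bound below an absolute constant. Our proof does not use cuts.

Testing expansion requires $\Omega(\sqrt n)$ queries~\cite{GR02}. Chiplunkar et al.~\cite{CKKMP18} showed that $n^{1/2+\Omega(\mu)}$ queries are needed to distinguish expanders from graphs with a balanced cut of conductance $O(\mu)$. Such graphs are far from being $(1-O(\mu))$-expanders. So the linear relation between $\alpha$ and $\beta$ in Theorem~\ref{thm:tester} cannot be improved in general, except for the constant factor.

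\subsection{Other Related Work}
Collision statistics also underlie testers and oracles for cluster structure~\cite{CPS15,CKKMP18,Pen20,KKW26}, and testing for a large induced expander is studied in~\cite{PS26}. Chakraborti et al.~\cite{CKKKL22} find almost spanning expanders in graphs with many well-mixing vertices. Kun~\cite{Kun16} shows that sofic approximations of groups with property (T) are close to disjoint unions of expanders. The last two results measure expansion by cuts.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:tester} presents the tester and derives Theorem~\ref{thm:tester} from the other two theorems. Theorem~\ref{thm:repair} is proved in Section~\ref{sec:repair}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}. Section~\ref{sec:conclusions} lists open questions.

\section{Preliminaries}\label{sec:prelim}
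We write $N_j^G(X)$ for the set of vertices at distance at most $j$ from $X$ in $G$, and $\1_U$ for the indicator vector of $U$.

\paragraph{Estimating collision probabilities.} The following bound is known~\cite{DGPP19}. A proof is included in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:collision}
Let $\p$ be a distribution on $V$, and let $0<\eta\le1$, $C\ge2$ and $m\ge C\sqrt n/\eta$. Draw $m$ independent samples from $\p$, and let $Z$ be the fraction of pairs of samples that are equal. If $\norm{\p-\uu}^2\le\frac{\eta}{4n}$, then $Z\le\frac{1+\eta/2}{n}$ with probability at least $1-256/C$. If $\norm{\p-\uu}^2>\frac\eta n$, then $Z>\frac{1+\eta/2}{n}$ with probability at least $1-256/C$.
\end{lemma}

\paragraph{Port graphs.} In a \emph{port graph} $H$, every vertex $x$ has $d$ ports $(x,1),\dots,(x,d)$. Some of the ports are \emph{in use}, and an involution assigns a \emph{partner} to each of these. Two distinct partners form an \emph{edge}, and they always belong to distinct vertices. A port that is its own partner is a \emph{loop}. Let $A_H(x,y)$ be the number of ports of $x$ whose partner belongs to $y$, and let $P_H=\theta I+(1-\theta)A_H/d$. The induced port graph $H[U]$ keeps the edges and loops inside $U$, so $P_{H[U]}$ is a principal submatrix of $P_H$.

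We regard a $d$-bounded graph as a port graph by making every spare port a loop. Conversely, a port graph with all ports in use and no parallel edges is a $d$-bounded graph, with the same matrix $P$. Trees have no loops.

\paragraph{Immersions.} An \emph{immersion} of $H$ into $G$ maps each vertex $x$ to a vertex $\varphi(x)$, maps the used ports of $x$ injectively to used ports of $\varphi(x)$, and maps partners to partners. An edge may be mapped to a loop.

\begin{lemma}\label{lem:immersion}
Let $S$ be a $\rho$-defect set of $G$. If $H$ has an immersion into $G$ whose image $U$ is disjoint from $S$, then $\norm{P_H}\le\rho+|U|/n$.
\end{lemma}
\begin{proof}
View a walk as a sequence of ports. The immersion maps the walks of length $t$ from $x$ in $H$ injectively to walks from $\varphi(x)$ in $G[U]$. So the largest row sum of $A_H^t$ is at most that of $A_{G[U]}^t$. Taking $t$-th roots and letting $t\to\infty$ gives $\norm{A_H}\le\norm{A_{G[U]}}$. By the Perron--Frobenius theorem, $\norm{P_H}=\theta+(1-\theta)\norm{A_H}/d$, and likewise for $G[U]$. Hence $\norm{P_H}\le\norm{P_{G[U]}}\le\rho+\norm{\Pi_UJ\Pi_U}=\rho+|U|/n$.
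\end{proof}

\begin{fact}\label{fact:tree}
Let $T$ be a rooted tree of depth at most $j$, and let $y$ be a vertex of a $d$-bounded graph $G$. Then $T$ has an immersion into $G$ that maps the root to $y$ and has its image in $N_j^G(y)$. If the root has an unused port, we may also require that a prescribed port of $y$ is not the image of a port of the root.
\end{fact}
Indeed, all $d$ ports of every vertex of $G$ are in use, so the immersion can be defined level by level.

\paragraph{Lifts.} An \emph{$N$-lift} of $H$ is a port graph on $V(H)\times[N]$ with the following property. The port $i$ of $(x,a)$ is in use exactly when $(x,i)$ is. If the partner of $(x,i)$ is $(y,j)$, then the partner of this port is the port $j$ of some $(y,a')$. The projection to $H$ is an immersion. The next lemma is standard, and is also proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:lift}
For every finite port graph $H$ and every $g$, there is a lift of $H$ with no loops, no parallel edges and no cycles of length at most $g$.
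\end{lemma}

\section{The Spectral Expansion Tester}\label{sec:tester}
The algorithm has three parameters: the walk length $L$, the threshold $\eta$ and the number $k$ of start vertices.

\begin{center}
\begin{tabular}{|p{0.95\textwidth}|}
\hline
\textsc{TestExpansion}$(G,L,\eta,k)$\\
\hline
\begin{enumerate}[nosep,leftmargin=15pt]
\item Let $m=\lceil2560\,k\sqrt n/\eta\rceil$ (any larger value also works).
\item Repeat $k$ times:
\begin{enumerate}[nosep]
\item Choose $s\in V$ uniformly at random and perform $m$ independent walks of length $L$ from $s$.
\item If more than a $(1+\eta/2)/n$ fraction of the pairs of walks have the same endpoint, \textbf{reject}.
\end{enumerate}
\item \textbf{Accept}.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\subsection{The Analysis of the Tester}
\begin{lemma}\label{lem:tester}
Let $0<\lambda<\sigma<\lambda'<1$ be constants. There are constants $k,n_0$ and $c>0$ such that the following holds whenever $n\ge n_0$ and
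\begin{equation}\label{eq:params}
4n\lambda^{2L}\le\eta\le\sigma^{2L}.
\end{equation}
With probability at least $2/3$, \textsc{TestExpansion} accepts if $\lambda(G)\le\lambda$, and rejects if $G$ is $n^{-c}$-far from being a $\lambda'$-expander.
\end{lemma}
\begin{proof}
Choose $b>0$ and $\rho$ with $\sigma+b(1-\sigma)<\rho<\lambda'$, and let $k=\lceil2/b\rceil$. We apply Lemma~\ref{lem:collision} with $C=2560k$, so its error probability is at most $\frac1{10k}$.

If $\lambda(G)\le\lambda$, then every $s$ satisfies $\norm{\p_s^L-\uu}^2=\norm{(P_G-J)^L\1_{\{s\}}}^2\le\lambda^{2L}\le\frac\eta{4n}$. By the union bound, the algorithm rejects with probability at most $1/10$.

Next, suppose that at least $(1-b)n$ vertices are $(L,\sigma)$-strong. By (\ref{eq:params}), $L\ge\frac{\ln n}{2\ln(1/\lambda)}$. So for large $n$, Theorem~\ref{thm:local} gives a $\rho$-defect set of size at most $n^{1-2c}$, for a constant $c>0$. Apply Theorem~\ref{thm:repair} with $\delta=\lambda'-\rho$. For large $n$ it changes at most $Kn^{1-2c}\le n^{-c}dn$ edges, and it yields $G'$ with $\lambda(G')\le\lambda'$.

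Therefore, if $G$ is $n^{-c}$-far from being a $\lambda'$-expander, then more than $bn$ vertices are not strong. Each such vertex $s$ has $\norm{\p_s^L-\uu}^2>\sigma^{2L}/n\ge\eta/n$. The algorithm accepts with probability at most $(1-b)^k+\frac1{10k}\le e^{-2}+\frac1{10}<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
Let $\lambda'=\lambda^\beta$ and $\sigma=\lambda^{\beta_1}$, where $\beta<\beta_1<\frac\alpha{1+\alpha}$. Set
\begin{equation}\label{eq:choice}
\eta=n^{-\alpha},\qquad L=\left\lceil\frac{\ln(4n/\eta)}{2\ln(1/\lambda)}\right\rceil.
\end{equation}
The first inequality of (\ref{eq:params}) holds by the choice of $L$. The second holds for large $n$, because $\sigma^{2L}\ge\sigma^2(4n^{1+\alpha})^{-\beta_1}$ and $(1+\alpha)\beta_1<\alpha$. Now apply Lemma~\ref{lem:tester}. The number of queries is at most $kmL=O(n^{1/2+\alpha}\log n)$.
\end{proof}

\paragraph{Remark.} Lemma~\ref{lem:tester} also covers the more conservative setting of~\cite{GR00}, with $L=\lceil1.5\ln n/\ln(1/\lambda)\rceil$ and $\eta$ of order $n^{-\alpha/2}$. There (\ref{eq:params}) holds for large $n$ whenever $\sigma>\lambda^{\alpha/6}$. So that tester is sound for $\lambda'=\lambda^{\alpha/7}$.

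\section{The Repair Algorithm}\label{sec:repair}
In this section we prove Theorem~\ref{thm:repair}. If $S=\emptyset$, we take $G'=G$. So assume $S\neq\emptyset$.

\paragraph{Parameters.} Let $r=\lceil\sqrt{8/\delta}\rceil$ and $\Lambda=d^{4r+4}$. Every ball of radius at most $4r+3$ has at most $\Lambda$ vertices.

The \emph{type} of a vertex $v$ is the port graph $G[N_{2r+1}^G(v)]$ rooted at $v$, up to isomorphisms that preserve the root and the port numbers. The number of possible types is a constant $\tau=\tau(d,r)$. The \emph{inner part} $H^\circ$ of a type $H$ is the port graph induced by the vertices within distance $r+1$ of the root. For each type, use Lemma~\ref{lem:lift} to fix a lift of $H^\circ$ with no loops, no parallel edges and no cycles of length at most $2r+3$. By taking disjoint copies, we may assume that these are all $N$-lifts for the same $N=N(d,r)$. Let
\[K_0=2dN\Lambda^2,\qquad K=\max\{dK_0,\ 144K_0/\delta^2,\ \Lambda(1+N(\tau+d\Lambda))\},\qquad\gamma=K_0|S|/n.\]
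Since $K|S|\le n$, we have $\gamma\le\delta^2/144$, and so
\begin{equation}\label{eq:error}
2/r^2+3\sqrt\gamma\le\delta/2.
\end{equation}

\begin{center}
\begin{tabular}{|p{0.95\textwidth}|}
\hline
\textsc{Repair}$(G,S)$\\
\hline
\begin{enumerate}[nosep,leftmargin=15pt]
\item Let $W=N_{r+1}^G(S)$. Let $\mathcal D$ consist of the ports of the vertices in $W$ and their partners. If $|\mathcal D|$ is odd, then $\mathcal D$ contains a loop; remove one loop from $\mathcal D$. Let $q=|\mathcal D|/2$.
\item Choose $qN$ \emph{centers} at distance more than $4r+3$ from $S$ and from each other, divided into $q$ \emph{groups} of $N$ centers of equal type.
\item For each group, of type $H$, identify the $N$ balls of radius $2r+1$ around its centers with $V(H)\times[N]$. Replace the edges and loops of the $N$ copies of $H^\circ$ by the fixed $N$-lift of $H^\circ$. Call the result $G_1$.
\item In each group, choose a center $a$ and an edge $aa'$ of $G_1$, and delete this edge. This frees $2q$ ports.
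\item Delete the edges and loops formed by $\mathcal D$. Match the $2q$ ports in $\mathcal D$ bijectively with the $2q$ ports freed in Step 4. Output the resulting graph $G'$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

Step 2 is possible. Indeed, $q\le d|W|\le d\Lambda|S|$. A maximal set of vertices with the required distances has at least $n/\Lambda-|S|$ elements. It contains at least $(n/\Lambda-|S|)/N-\tau$ disjoint groups, and this is at least $d\Lambda|S|$ by the choice of $K$.

\subsection{Analysis of the Repair Algorithm}
We first show that a local modification is harmless as long as its neighborhood has small spectral radius.

\begin{lemma}\label{lem:glue}
Let $G,G'$ be $d$-bounded graphs on $V$, and let $S$ be a $\rho$-defect set of $G$. Suppose that every port of a vertex outside $X\subseteq V$ has the same partner in $G$ and in $G'$. Let $U=N_r^G(X)$. If $|U|\le\gamma n$ and $\norm{P_{G'[U]}}\le\rho+\gamma$ for some $\gamma\le1$, then $S\setminus X$ is a $(\rho+2/r^2+3\sqrt\gamma)$-defect set of $G'$.
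\end{lemma}
\begin{proof}
Write $P=P_G$ and $P'=P_{G'}$. The distance from a vertex to $X$ is the same in both graphs. Let $\psi(x)=\frac\pi2\min\{\mathrm{dist}(x,X)/r,1\}$. Take a unit vector $f$ that vanishes on $S\setminus X$, and put
\[f_1=f\cos\psi,\qquad f_2=f\sin\psi.\]
Then $\norm{f_1}^2+\norm{f_2}^2=1$, the vector $f_1$ is supported on $U$, and $f_2$ vanishes on $S\cup X$. We have
\[\ip f{P'f}-\ip{f_1}{P'f_1}-\ip{f_2}{P'f_2}=\sum_{x,y}P'(x,y)f(x)f(y)\bigl(1-\cos(\psi(x)-\psi(y))\bigr).\]
If $P'(x,y)>0$, then $|\psi(x)-\psi(y)|\le\frac\pi{2r}$. As $\norm{P'}=1$, the right side is at most $\frac{\pi^2}{8r^2}\le\frac2{r^2}$ in absolute value. Next, $f-f_2$ is supported on $U$ and has norm at most $1$. Hence
\[|\ip f{Jf}-\ip{f_2}{Jf_2}|=\tfrac1n|\ip{f-f_2}{\1_V}|\,|\ip{f+f_2}{\1_V}|\le2\sqrt\gamma.\]
Finally, $\ip{f_2}{P'f_2}=\ip{f_2}{Pf_2}$, since $f_2$ vanishes on $X$. Therefore
\begin{align*}
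|\ip f{(P'-J)f}|&\le|\ip{f_1}{P'f_1}|+|\ip{f_2}{(P-J)f_2}|+2/r^2+2\sqrt\gamma\\
&\le(\rho+\gamma)\norm{f_1}^2+\rho\norm{f_2}^2+2/r^2+2\sqrt\gamma\ \le\ \rho+2/r^2+3\sqrt\gamma.\qedhere
\end{align*}
\end{proof}

\paragraph{Making trees.} Let $X_1$ be the union of the inner parts of the $qN$ balls. Let $U_1=N_r^G(X_1)$ be the union of the balls, and let $U_0=N_{2r+2}^G(S)$. By the distance conditions in Step 2, the balls are disjoint, no edge of $G$ joins two of them, and $U_1\cap U_0=\emptyset$. Also
\begin{equation}\label{eq:size}
|U_0|+|U_1|\le\Lambda|S|+qN\Lambda\le\gamma n.
\end{equation}

\begin{lemma}\label{lem:step1}
$G_1$ is a $d$-bounded graph, and $S$ is a $(\rho+\delta/2)$-defect set of $G_1$.
\end{lemma}
\begin{proof}
Step 3 only changes ports in $X_1$ whose partners are in $X_1$. On the inner parts of a group, $G_1$ induces the fixed lift, which has no parallel edges. So $G_1$ is a $d$-bounded graph.

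On the $N$ balls of a group of type $H$, the graph $G_1$ induces an $N$-lift of $H$, and no edge joins different groups. Projecting each group onto its first ball is thus an immersion of $G_1[U_1]$ into $G$. Its image lies in $U_1$ and avoids $S$. By Lemma~\ref{lem:immersion} and (\ref{eq:size}), $\norm{P_{G_1[U_1]}}\le\rho+\gamma$. Now apply Lemma~\ref{lem:glue} with $X=X_1$, and use (\ref{eq:error}).
\end{proof}

Consider a center $a$ chosen in Step 4. All ports of the vertices within distance $r$ of the root of $H$ are in use in $H^\circ$. Hence $N_{r+1}^{G_1}(a)$ lies in the lift of $H^\circ$. This lift has no loops, no parallel edges and no cycles of length at most $2r+3$, so $N_{r+1}^{G_1}(a)$ induces a tree. In particular, the edge $aa'$ exists. Deleting it splits $G_1[N_r^{G_1}(\{a,a'\})]$ into two trees of depth at most $r$, rooted at $a$ and at $a'$. We call these trees \emph{sockets}.

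The $2q$ sockets lie in $X_1$. The only edges of $G_1$ between different sockets are those deleted in Step 4. No edge of $G_1$ joins a socket to $U_0$, since all neighbors of $X_1$ are in $U_1$.

\paragraph{Removing the defect.} Step 3 does not touch the ports in $U_0$. So the sets $N_j(S)$ for $j\le2r+2$ are the same in $G$ and in $G_1$, and so are the partners of the ports in $\mathcal D$.

\begin{lemma}\label{lem:step2}
$G'$ is a $d$-bounded graph, and $\lambda(G')\le\rho+\delta$.
\end{lemma}
\begin{proof}
In Step 5, each root of a socket receives one new edge. This edge leads to $U_0$, where the root had no neighbor. So $G'$ has no parallel edges, and all its ports are in use.

Let $\rho_1=\rho+\delta/2$. Let $X_2$ consist of $N_{r+2}^{G_1}(S)$ and the roots of the sockets. Steps 4 and 5 only change ports in $X_2$. The set $U_2=N_r^{G_1}(X_2)$ is the union of $U_0$ and the sockets, so $|U_2|\le\gamma n$ by (\ref{eq:size}). We claim that $\norm{P_{G'[U_2]}}\le\rho_1+\gamma$. The port graph $G'[U_2]$ is a disjoint union of pieces of the following three kinds, and it suffices to bound each piece.

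\emph{(a) The graph $G_1[U_0\setminus W]$, with a socket attached to each port that led into $W$.} We immerse this piece into $G_1$. On $U_0\setminus W$ we use the identity. Suppose that a socket is attached to the port $(x,i)$, whose partner in $G_1$ is $(y,j)$ with $y\in W$. As $x\notin W$, the vertex $y$ is at distance exactly $r+1$ from $S$. Map the root of the socket to $y$, and its newly matched port to $(y,j)$. Extend this to the socket by Fact~\ref{fact:tree}. The image of the socket is within distance $r$ of $y$, so it lies in $U_0\setminus S$. Lemmas~\ref{lem:immersion} and~\ref{lem:step1} bound the norm of the piece by $\rho_1+\gamma$.

\emph{(b) A vertex of $W$ with a socket attached to each port.} This is a tree of depth at most $r+1$. By Fact~\ref{fact:tree}, every tree of depth at most $r+2$ has an immersion into $G_1$ with image in $N_{r+2}^{G_1}(a)$, where $a$ is any center. This set lies in $U_1$ and avoids $S$. So the norm is again at most $\rho_1+\gamma$.

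\emph{(c) At most one vertex of $W$ that kept a loop in Step 1, with sockets on its other ports.} Take two copies of this piece, and replace their two loops by one edge. The result is a tree of depth at most $r+2$. Repeating an eigenvector of the piece on both copies gives an eigenvector of the tree with the same eigenvalue. So the bound from (b) applies.

This proves the claim. Apply Lemma~\ref{lem:glue} to $G_1$ and $G'$ with $X=X_2\supseteq S$. By (\ref{eq:error}), the empty set is a $(\rho_1+\delta/2)$-defect set of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The eigenvalue bound is Lemma~\ref{lem:step2}. Every inserted or deleted edge has both ends in $U_0\cup U_1$. By (\ref{eq:size}), there are at most $d\gamma n=dK_0|S|\le K|S|$ such edges. The algorithm creates no loops, so $G'$ is $d$-regular if $G$ is.
\end{proof}

\section{Random Walks on Graphs that Mix from Most Vertices: Proof of Theorem~\ref{thm:local}}\label{sec:local}
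Write $P=P_G$. Let $Y$ be the set of $(L,\sigma)$-strong vertices, and let $B=V\setminus Y$, so that $|B|\le bn$. For $\sigma_1\in(\sigma,1)$, let $F$ be the orthogonal projection onto the span of the eigenvectors of $P-J$ whose eigenvalues exceed $\sigma_1$ in absolute value. Then $F\1_V=0$, and $F$ commutes with $P$. Put
\[\zeta=(\sigma/\sigma_1)^L,\qquad\sigma_2=\sigma_1+b(1-\sigma_1).\]

\subsection{Excursions through the Noisy Part}
We begin by observing that the range of $F$ is almost invisible from $Y$.

\begin{lemma}\label{lem:invisible}
$\norm{\Pi_YF}=\norm{F\Pi_Y}\le\zeta$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $P-J$, with eigenvalues $\mu_1,\dots,\mu_n$. Then $\norm{\p_s^L-\uu}^2=\sum_i\mu_i^{2L}v_i(s)^2$. The operator norm is at most the Frobenius norm, so
\[\norm{\Pi_YF}^2\le\sum_{s\in Y}\sum_{i:|\mu_i|>\sigma_1}v_i(s)^2\le\sigma_1^{-2L}\sum_{s\in Y}\norm{\p_s^L-\uu}^2\le\zeta^2.\qedhere\]
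\end{proof}

Let $Q=\Pi_BP\Pi_B$. The powers of $Q$ describe the excursions through $B$ that make up the transitions of the chain induced on $Y$. Let $x_t=Q^t\1_B$. Then $x_t(v)$ is the probability that the walk from $v$ needs more than $t$ steps to reach $Y$. The matrix $Q$ may have eigenvalue $1$, for instance if $B$ contains a component of $G$. Nevertheless, $x_t$ decays quickly on average.

\begin{lemma}\label{lem:excursion}
For every $t\ge0$, $\norm{x_t}\le(\sigma_2^t+t^2\zeta)\sqrt n$.
\end{lemma}
\begin{proof}
The vector $x_t$ is supported on $B$, has norm at most $\sqrt n$, and satisfies $x_{t+1}=\Pi_BPx_t$. We first bound $Fx_t$. Since $F\1_V=0$, we have $Fx_0=-F\Pi_Y\1_V$. Also $Fx_{t+1}=PFx_t-F\Pi_YPx_t$. By Lemma~\ref{lem:invisible} and induction,
\begin{equation}\label{eq:Fx}
\norm{Fx_t}\le(t+1)\zeta\sqrt n.
\end{equation}
The symmetric matrix $P(I-F)$ fixes $\1_V$, and has norm at most $\sigma_1$ on the orthogonal complement of $\1_V$. Hence
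\[-\sigma_1I\preceq P(I-F)\preceq\sigma_1I+(1-\sigma_1)J.\]
As $\norm{\Pi_BJ\Pi_B}\le b$, the matrix $M=\Pi_BP(I-F)\Pi_B$ has norm at most $\sigma_2$. Now $x_{t+1}=Mx_t+\Pi_BPFx_t$, so (\ref{eq:Fx}) gives
\[\norm{x_{t+1}}\le\sigma_2\norm{x_t}+(t+1)\zeta\sqrt n.\]
The lemma follows by induction, because $t^2+t+1\le(t+1)^2$.
\end{proof}

\subsection{From Short Excursions to a Small Defect Set}
On the range of $F$, stopping the walk when it reaches $Y$ makes almost no difference.

\begin{lemma}\label{lem:killed}
If $g=Fg$ and $t\ge1$, then $\norm{(P^t-Q^t)g}\le2t\zeta\norm g$.
\end{lemma}
\begin{proof}
If $h=Fh$, then $(P-Q)h=\Pi_YPh+\Pi_BP\Pi_Yh$. This has norm at most $2\zeta\norm h$ by Lemma~\ref{lem:invisible}, since $Ph$ is also in the range of $F$. Apply this to $h=P^{t-1-j}g$ in each term of
\[P^t-Q^t=\sum_{j=0}^{t-1}Q^j(P-Q)P^{t-1-j}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
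Choose $\sigma_1>\sigma$ so close to $\sigma$ that $\sigma_2<\rho$. Then choose $\sigma_2<\sigma_3<\sigma_4<\rho$. Let
\[t=\left\lfloor\frac{L\ln(\sigma_1/\sigma)}{2\ln(1/\sigma_2)}\right\rfloor.\]
Then $\zeta\le\sigma_2^{2t}$, and $t\ge1$ and $t=\Theta(L)$ for large $L$. Define $S$ to be the set of vertices from which long excursions are unusually likely:
\[S=\{v:x_{2t}(v)>\sigma_3^{2t}\}.\]
By Lemma~\ref{lem:excursion},
\[|S|\le\sigma_3^{-4t}\norm{x_{2t}}^2\le(1+4t^2)^2(\sigma_2/\sigma_3)^{4t}\,n.\]
This is at most $e^{-cL}n$ for a suitable $c>0$ and all large $L$.

It remains to show that $S$ is a $\rho$-defect set. Let $\Pi=\Pi_{V\setminus S}$. The matrix $\Pi Q^{2t}\Pi$ is symmetric and nonnegative, and its row sums are at most $\sigma_3^{2t}$. Thus
\begin{equation}\label{eq:schur}
\norm{\Pi Q^t}^2=\norm{\Pi Q^{2t}\Pi}\le\sigma_3^{2t}.
\end{equation}
Define $F'$ like $F$, with the threshold $\sigma_4$ in place of $\sigma_1$. Every $h$ in the range of $F'$ can be written as $h=P^tg$, where $g=Fg$ and $\norm g\le\sigma_4^{-t}\norm h$. By (\ref{eq:schur}) and Lemma~\ref{lem:killed},
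\[\norm{\Pi h}\le\norm{\Pi Q^tg}+\norm{(P^t-Q^t)g}\le(\sigma_3^t+2t\zeta)\sigma_4^{-t}\norm h\le\kappa\norm h,\]
where $\kappa=(1+2t)(\sigma_3/\sigma_4)^t$. Hence $\norm{F'\Pi}=\norm{\Pi F'}\le\kappa$. For every unit vector $f$ that vanishes on $S$, we obtain
\[|\ip f{(P-J)f}|\le\sigma_4\norm{(I-F')f}^2+\norm{F'f}^2\le\sigma_4+\kappa^2.\]
Since $\kappa\to0$ as $L\to\infty$, this is at most $\rho$ for large $L$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
We proved that the collision tester has the spectral guarantee conjectured by Goldreich and Ron, for constant $d$, $\lambda$ and $\alpha$. The proof locates the source of all large eigenvalues through the excursions of the walk, and then removes it with an arbitrarily small loss.

Goldreich and Ron derived (\ref{eq:conj}) from a combinatorial conjecture. Roughly, it says that if walks of length $L$ have almost minimal collision probability from most vertices, then the graph is close to one in which walks of the same length have this property from all vertices. Our proof bypasses that statement. For the parameters of the tester, Theorems~\ref{thm:repair} and~\ref{thm:local} give it with walks of length $O(L/\alpha)$, but we do not prove it for length $L$.

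Two further questions remain. Can the constant $K$ in Theorem~\ref{thm:repair} be polynomial in $1/\delta$? And what is the largest $\beta$ for which $n^{1-\Omega(1)}$ queries suffice? Theorem~\ref{thm:tester} covers every $\beta<1/3$.

\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{Proofs of Lemmas~\ref{lem:collision} and~\ref{lem:lift}}\label{app:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Let $\Delta=\norm{\p-\uu}^2$ and $D=\max\{\Delta,\eta/n\}$. We have $\mathrm E[Z]=\norm\p^2=1/n+\Delta$. Two pairs of samples are correlated only if they share a sample. If they share exactly one, the covariance of their collision indicators is
\[\mathrm{Var}_{x\sim\p}[\p(x)]\le\sum_x\p(x)(\p(x)-1/n)^2\le\Delta/n+\Delta^{3/2}.\]
Summing over all pairs gives
\[\mathrm{Var}[Z]\le\frac{4(1/n+\Delta)}{m^2}+\frac{4(\Delta/n+\Delta^{3/2})}m.\]
Using $D\ge\Delta$ and $D\ge\eta/n$, we get
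\[\frac{\mathrm{Var}[Z]}{D^2}\le\frac{4n}{m^2\eta^2}+\frac{4n}{m^2\eta}+\frac4{m\eta}+\frac{4\sqrt n}{m\sqrt\eta}\le\frac{16}C.\]
In both cases of the lemma, an error requires $|Z-\mathrm E[Z]|\ge D/4$. By Chebyshev's inequality, this has probability at most $256/C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We use the homology cover modulo $2$. Let $O$ be the set of edges and loops of $H$. The lift has vertex set $V(H)\times\mathbb F_2^O$. If $(x,i)$ and $(y,j)$ form $o\in O$, then the port $i$ of $(x,a)$ is matched with the port $j$ of $(y,a+\1_{\{o\}})$. Distinct ports of a vertex change distinct coordinates, so the lift has no loops and no parallel edges.

Now suppose that $H$ itself has no loops and no parallel edges, and has girth $g_0$. A cycle in the lift projects to a closed non-backtracking walk in $H$ that uses every edge an even number of times. The edges of this walk contain a cycle, so its length is at least $2g_0$. Repeating the construction proves the lemma.
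\end{proof}

\section{Further Guarantees for Non-Constant Parameters}\label{app:uniform}
If the repaired graph may have degree $d+1$ and constant factors may be lost, then Lemma~\ref{lem:invisible} alone gives a bound for all parameters. The repair is the one suggested in~\cite{GR00}: join the bad vertices to the rest of the graph. In this appendix $\theta=\frac12$.

\begin{lemma}
Let $\sigma^{2L}\le1/256$ and $b\le1/2$. If at least $(1-b)n$ vertices of $G$ are $(L,\sigma)$-strong, then adding at most $bn$ edges to $G$ gives a $(d+1)$-bounded graph $G^+$ with $1-\lambda(G^+)\ge\frac1{36}\min\{1-\sigma,1/d\}$. Here the walk on $G^+$ is defined with degree bound $d+1$.
\end{lemma}
\begin{proof}
Use the notation of Section~\ref{sec:local} with $\sigma_1=\sqrt\sigma$. Then $\zeta\le1/4$ and $1-\sigma_1\ge(1-\sigma)/2$. Match the vertices of $B$ to distinct vertices of $Y$. Let $G^+$ be obtained by adding the matching edges that are not already present.

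Let $f$ be a unit vector orthogonal to $\1_V$, and let $\mathcal E=\sum_{xy\in E(G^+)}(f(x)-f(y))^2$. We have $(1-\sigma_1)\norm{(I-F)f}^2\le\ip f{(I-P)f}\le\mathcal E/(2d)$. By Lemma~\ref{lem:invisible},
\[\norm{\Pi_Yf}^2\le2\zeta^2+2\norm{(I-F)f}^2\le\frac18+\frac{2\mathcal E}{d(1-\sigma)}.\]
For $x\in B$ matched to $y\in Y$, we have $f(x)^2\le2f(y)^2+2(f(x)-f(y))^2$. Hence $1\le3\norm{\Pi_Yf}^2+2\mathcal E$. Combining the two inequalities and using $d\ge3$,
\[\ip f{(I-P_{G^+})f}=\frac{\mathcal E}{2(d+1)}\ge\frac{5/8}{16/(1-\sigma)+6d}\ge\frac1{36}\min\{1-\sigma,1/d\}.\qedhere\]
\end{proof}

Now let $\lambda\in(0,1)$ and $\eps,\alpha\in(0,\frac12)$ be arbitrary, with $n^\alpha\ge256$. Run \textsc{TestExpansion} with the values (\ref{eq:choice}) and $k=\lceil2/\eps\rceil$. We have $L\le2.25\ln n/(1-\lambda)$, so $\sigma=\eta^{1/(2L)}$ satisfies $1-\sigma\ge\alpha(1-\lambda)/9$. Repeat the proof of Lemma~\ref{lem:tester} with $b=\eps$, using the lemma above in place of Theorems~\ref{thm:repair} and~\ref{thm:local}. With probability at least $2/3$, the tester accepts if $\lambda(G)\le\lambda$. With the same probability, it rejects if $G$ is $\eps$-far from every $(d+1)$-bounded graph with spectral gap at least $\frac1{324}\min\{\alpha(1-\lambda),1/d\}$. It makes $O\bigl(n^{1/2+\alpha}\log n/(\eps^2(1-\lambda))\bigr)$ queries.

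\end{document}
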